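\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{prop}{Proposition}[subsection]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{empt}[prop]{}
\newtheorem{dfn}[prop]{Definition}
\numberwithin{equation}{prop}

\newcommand{\V}{\mathcal{V}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hP}{\widehat{\mathbb{P}}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\hdag}{{}^{\dag}}

\begin{document}

\title{Potentially unipotent arithmetic $\D$-modules:\\ the six operations with optimal bounds}
\author{Claude}
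\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that Caro's complexes of arithmetic $\D$-modules with potentially $\Sigma$-unipotent monodromy are stable under pushforwards and duality. They therefore carry the six operations, and they coincide with the quasi-$\Sigma$-unipotent complexes.

We then make this stability effective. To a complex on an affine variety we attach an integer which bounds its Betti numbers, is preserved by duality and is submultiplicative under tensor products. A map of degree $d$ in $n$ variables multiplies it by at most $(2d-1)^n$, and this constant is optimal when $p\nmid d$. No Frobenius structure is assumed.
\end{abstract}

\tableofcontents

\bigskip

Fix a complete discrete valuation ring $\V$ of characteristic $0$, with fraction field $K$ and perfect residue field $k$ of characteristic $p$. Fix also a subgroup $\Sigma$ of $\Z_p/\Z$ containing no Liouville class. An overconvergent isocrystal has potentially $\Sigma$-unipotent monodromy if, after a generically \'etale alteration, it extends to a log isocrystal with exponents in $\Sigma$. Overconvergent $F$-isocrystals have this property, by Kedlaya's theorem \cite{KeIV}.

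In \cite{Ca}, Caro studied the complexes built from such isocrystals along a stratification, and proved their stability under extraordinary pullbacks and tensor products. To obtain all six operations he passed either to a larger category, that of quasi-$\Sigma$-unipotent complexes, or (for $\Sigma=0$) to a smaller one containing the $F$-complexes. Both are defined indirectly, by closure properties. He left open whether potentially unipotent complexes are stable under pushforwards, and considered it unlikely \cite[3.3.6]{Ca}.

We show that they are, for every $\Sigma$ (Theorem \ref{thmA}). Thus both constructions give back the category they start from. In particular every quasi-$\Sigma$-unipotent complex has semistable reduction along a stratification.

Stability gives no control on the size of the result of an operation, and our second theorem supplies it. Let $M$ be a complex on a closed subvariety of $\A^n$, and let $h(M)$ be the total dimension of its cohomology. We put
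$$e(M)=\sup_q\, h(M\otimes\LL_q).$$
For odd $p$, the $\LL_q$ are the Dwork isocrystals of the polynomials of degree $\le2$ over all perfect extensions of $k$ (see \ref{gauss} for $p=2$). We prove in Theorem \ref{thmB} that $e(M)$ is finite and that, for $f\colon\A^n\to\A^m$ of degree $\le d$,
\begin{gather*}
e(\DD M)=e(M),\qquad e(M\otimes M')\le e(M)\,e(M'),\\
e(f_+M),\ e(f_!M)\le(2d-1)^n e(M),\qquad e(f^!N),\ e(f^+N)\le(2d-1)^n e(N).
\end{gather*}
The constants do not depend on $p$, $K$ or $\Sigma$. The bounds hold in fact for all overholonomic complexes, provided, for the tensor product, that $M\boxtimes M'$ is overholonomic. They concern varieties; we claim no bound on non-proper couples.

For the first theorem we reduce to semistable curves by de Jong's alterations. Shiho used alterations and logarithmic cohomology in this way to prove generic overconvergence of relative rigid cohomology \cite{Sh2}. We then apply the comparison theorem of Caro and Tsuzuki \cite{CT}, and Katz's computation of the exponents of a Gauss--Manin connection \cite{Katz}.

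The second theorem has two models: Bernstein's multiplicity of modules over the Weyl algebra \cite{Bn}, and Sawin's quantitative theory of $\ell$-adic sheaves \cite{Sa}. Sawin uses a different complexity, and his inequalities carry constants depending on the dimension. For other $\ell$-adic Betti bounds see Wan and Zhang \cite{WZ}, and Hu and Teyssier \cite{HT}, who also twist by generic Artin--Schreier sheaves. Sawin's proof rests on Saito's characteristic cycles, and ours does not. We show that a generic quadratic twist followed by Huyghe's Fourier transform \cite{NH} turns every overholonomic module into an isocrystal. This is an analytic form of Noether normalization for the Weyl algebra. We then compare ranks by an auxiliary function argument, as in transcendence theory.

\subsection*{Notation and convention}

We use the terminology of \cite{Ca}. \emph{Overholonomic} always means overholonomic after any base change, and \emph{pot-$\Sigma$} abbreviates ``with potentially $\Sigma$-unipotent monodromy''. An \emph{extension} of $K$ is the fraction field of an object of $\mathrm{DVR}(\V)$; any two embed in a third. We fix a section $\tau$ of $\Z_p\to\Z_p/\Z$ with $\tau(0)=0$. Alterations are projective. A couple $(Y,X)$ is \emph{snc} if $X$ is smooth and $X\setminus Y$ is a strict normal crossing divisor.

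We identify isocrystals with $\D$-modules, write $\otimes$ for $\widetilde\otimes$, and omit shifts, which play no role. Overholonomic complexes are stable under $f_+$, $f^!$, $\DD$ and cohomology, and they are complexes of isocrystals along a stratification \cite[1.3.3, 1.3.6, 2.2.7]{Ca}. We use freely the base change isomorphism, the independence of the frame, the projection formula and the compatibility with extensions of $K$ \cite[1.3.9, 1.3.11, 1.4.1, 1.4.2]{Ca}.

\section{Stability of potentially $\Sigma$-unipotent monodromy}

\subsection{Inseparable alterations}

\begin{empt}\label{shiho}
Let $E$ be an overconvergent isocrystal on an snc couple. Near the generic point of a boundary component, choose a smooth lifting with coordinates $t,s_2,\dots,s_m$ such that $t=0$ lifts the component. Let $L$ be the completed function field of this lifted component. Then $E$ induces a solvable connection $E_L$ on an annulus $\lambda<|t|<1$ over $L$.

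By \cite[2.4, 3.10]{Sh}, $E$ has $\Sigma$-unipotent monodromy if and only if each $E_L$ is, for $\lambda$ near $1$, an iterated extension of Kummer modules $(\OO,d+\xi\,dt/t)$ with $\xi\in\Z_p$ of class in $\Sigma$. In that case $E$ extends to a locally free convergent log isocrystal with exponents in $\tau(\Sigma)$ \cite[3.16]{Sh}.
\end{empt}

\begin{lem}\label{crit}
Suppose that on each of these liftings $E$ extends to a coherent module $H$ with logarithmic connection. Suppose that the residue on $H/tH$ is killed by a polynomial with roots in $\tau(\Sigma)+\Z$. Then $E$ has $\Sigma$-unipotent monodromy.
\end{lem}

\begin{proof}
Restrict $H$ to the open unit disc over $L$, divide by the torsion, and move the exponents into $\tau(\Sigma)$ by shearing. The matrices of $t^j\partial_t^j/j!$ are analytic on the disc. By the maximum principle, solvability therefore gives the Robba condition at every radius. The exponents have non-Liouville differences, and no two differ by a nonzero integer. So Christol's transfer theorem \cite[13.7.1]{Ke} gives a basis on the disc in which $t\partial_t$ has a constant matrix. Now apply \ref{shiho}.
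\end{proof}

\begin{dfn}
An overholonomic complex on an integral variety $X$ is \emph{generically pot-$\Sigma$} if, for some smooth dense open $Y\subset X$, the cohomology modules of its restriction to $(Y,X)$ are pot-$\Sigma$ isocrystals. This property is stable under cones and direct factors \cite[3.2.4]{Ca}.
\end{dfn}

\begin{lem}\label{insep}
Let $u\colon X_1\to X$ be an alteration, possibly inseparable, and $M$ an overholonomic complex on $X$. If $u^!M$ is generically pot-$\Sigma$, so is $M$.
\end{lem}

\begin{proof}
We may assume that $M$ is an isocrystal $E$ whose pullback has $\Sigma$-unipotent monodromy on an snc couple $(Y_1,X_1)$. Choose a power $\kappa>1$ of $p$ such that the elements of $k(X_1)^\kappa$ are separable over $k(X)$. By \cite[4.1]{dJ1} there is a generically \'etale alteration $X_2\to X$ which dominates the model $X_1^\kappa$ of $k(X_1)^\kappa$. We can arrange that $(Y_2,X_2)$ is snc, where $Y_2$ is the preimage of a small dense open subset of $X$. Let $F\colon X_2^{1/\kappa}\to X_2$ be the relative Frobenius. Then $X_2^{1/\kappa}$ maps to $X_1$, so $F^*E$ has $\Sigma$-unipotent monodromy by \cite[3.1.8]{Ca}.

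In the coordinates of \ref{shiho} on $X_2$, lift $F$ by taking $\kappa$-th powers. Then $E_L$ embeds in the direct image of its pullback. This direct image is an iterated extension of Kummer modules with $\kappa\xi\in\tau(\Sigma)+\Z$. Hence so is $E_L$, and solvability forces its exponents $\xi$ into $\Z_p$. Put $\Sigma'=\{\xi\in\Z_p/\Z:\kappa\xi\in\Sigma\}$. This group has no Liouville class, because a nonzero integer multiple of a Liouville number is Liouville. Thus $E$ extends to a log isocrystal on $X_2$ with exponents in $\tau(\Sigma')$.

Cover $X_2$ by finitely many open sets on which each boundary component has an equation $t$. For each such $t$, adjoin to $k(X_2)$ a root $z$ of the separable polynomial $z^\kappa+tz-t$. Choose a generically \'etale snc alteration $(Y_3,X_3)$ of $(Y_2,X_2)$ whose function field contains these roots. We have $z^\kappa=t(1-z)$, and $1-z$ is a unit where $t$ vanishes. So the pullback to $X_3$ of each boundary component has all its multiplicities divisible by $\kappa$. The exponents of the pulled back log isocrystal then have classes in $\kappa\Sigma'\subset\Sigma$, and Lemma \ref{crit} applies.
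\end{proof}

\begin{cor}\label{finite}
Let $f\colon X'\to X$ be projective, with $X$ integral and with finite (possibly empty) generic fibre. If $M$ is pot-$\Sigma$ on $X'$, then $f_+M$ is generically pot-$\Sigma$.
\end{cor}

\begin{proof}
Choose an alteration $u\colon X_1\to X$ over which all points of the generic fibre become rational and extend to morphisms $X_1\to X'$. By base change, $u^!f_+M$ is generically the direct sum of the pullbacks of $M$ by these morphisms. These are pot-$\Sigma$ by \cite[3.2.8]{Ca}. Apply Lemma \ref{insep}.
\end{proof}

\subsection{Semistable curves}

\begin{prop}\label{curve}
Let $(U,S)$ be an snc couple and $D=S\setminus U$. Let $f\colon C\to S$ be a projective semistable curve, smooth over $U$, with $C$ smooth. Let $Z$ be the union of $f^{-1}(D)$ and of disjoint sections into the smooth locus of $f$, and suppose that $(C\setminus Z,C)$ is snc. If $E$ has $\Sigma$-unipotent monodromy on $(C\setminus Z,C)$, then the cohomology modules of $f_+E$ are isocrystals on $(U,S)$ with $\Sigma$-unipotent monodromy.
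\end{prop}

\begin{proof}
1) The statement is local on $S$, so we may lift $(S,D)$ to an affine pair $(\mathfrak S,\mathfrak D)$. Since $C$ is regular, its \'etale local equation at a node is $xy=t$, where $t$ defines a component of $D$. So $f$ is log smooth and integral. The obstructions to lifting it lie in $H^2$ of a coherent sheaf on $C$ \cite[3.14]{Kato}, which vanishes. The same holds for an ample line bundle. We obtain a projective log smooth lifting $f\colon(\mathfrak C,\mathfrak Z)\to(\mathfrak S,\mathfrak D)$ with the same local equations. Let $\Omega^\bullet$ be its relative logarithmic de Rham complex.

2) Let $\G$ be the logarithmic extension of $E$ with exponents in $\tau(\Sigma)$. These exponents and their differences are non-Liouville, and no exponent is a positive integer. By \cite[2.2.9]{CT}, $E$ is therefore the direct image of $\G$ under $(\mathfrak C,\mathfrak Z)\to\mathfrak C$.

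By transitivity, $f_+E$ is the logarithmic direct image of $\G$ under $f$, made overconvergent along $D$. Here we use that the logarithmic and the usual operators on $\mathfrak S$ agree once they are overconvergent along $D$ (see \cite{CaLog} for logarithmic operators). As $f$ is log smooth, the relative Spencer resolution computes this direct image by $\Omega^\bullet$. Hence the cohomology modules of $f_+E$ are
$$H^i\otimes\OO_{\mathfrak S}(\hdag D)_\Q,\qquad H^i=R^if_*(\G\otimes\Omega^\bullet),$$
with the Gauss--Manin connection. The $H^i$ are $\OO_{\mathfrak S,\Q}$-coherent by properness. Our modules are thus coherent over both $\OO_{\mathfrak S}(\hdag D)_\Q$ and $\D^\dag_{\mathfrak S}(\hdag D)_\Q$, so they are overconvergent isocrystals.

3) Shrink $\mathfrak S$ so that $\mathfrak D$ is defined by one coordinate $t$, and put $B^\bullet=(\G\otimes\Omega^\bullet)/t$. Then $H^i/tH^i$ embeds in $R^if_*B^\bullet$. The residue is induced by the Gauss--Manin connecting map, an endomorphism of $B^\bullet$ in the derived category. On the cohomology sheaves of $B^\bullet$, it is the Lie derivative along any local logarithmic vector field lifting $t\partial_t$.

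Let $P$ be a polynomial with roots in $\tau(\Sigma)$ which kills all the residues of $\G$. Away from the nodes we take the lifting $t\partial_t$, and $P(t\partial_t)$ kills $B^\bullet$. At a node $xy=t$, both $x\partial_x$ and $y\partial_y$ are liftings. They kill the basis $dx/x$ of $\Omega^1$, and
$$P(y\partial_y)P(x\partial_x)\G\subset P(y\partial_y)(x\G)\subset xy\,\G=t\G .$$
So $P^2$, evaluated at the residue, kills both cohomology sheaves of $B^\bullet$, and $P^4$ kills $R^if_*B^\bullet$. We conclude by Lemma \ref{crit}.
\end{proof}

\subsection{The six operations}

\begin{thm}\label{thmA}
The pot-$\Sigma$ complexes form a data of coefficients stable under devissages, direct factors, local cohomological functors, realizable pushforwards, extraordinary pullbacks, tensor products, duals and base change. A complex is quasi-$\Sigma$-unipotent if and only if it is pot-$\Sigma$. When the Frobenius of $k$ lifts to $\V$, the data denoted by $\mathrm u$, $\mathrm u^+$ and $\mathrm{st}$ in \cite[3.3]{Ca} coincide.
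\end{thm}

\begin{proof}
Apart from pushforwards and duals, the stability properties are \cite[3.2.6--3.2.9]{Ca}. Stability under realizable pushforwards implies stability under duals by \cite[3.2.11]{Ca}, and then the last two assertions by \cite[3.3.1, 3.3.6]{Ca}. So let $g\colon\PP'\to\PP$ be realizable, and let $M$ be pot-$\Sigma$ on $\PP'$ with proper support over $P$. We show that the overholonomic complex $g_+M$ is pot-$\Sigma$.

1) By devissage, $M$ is an isocrystal on a smooth affine subvariety $Y'$ of $P'$. Embed $Y'$ in some $\A^m$. By \cite[1.3.11]{Ca} we may transport $M$ first to $\PP'\times(\hP^1)^m$, and then to $\PP\times(\hP^1)^m$, without changing its pushforward to $\PP$. This modifies the closure of $Y'$ by proper birational maps, so the isocrystal stays pot-$\Sigma$, by \cite[4.1]{dJ1} and \cite[3.1.8]{Ca}. Composing projections, we reduce to the case $\PP'=\PP\times\hP^1$.

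By noetherian induction and base change, it now suffices to prove the following. \emph{If $f\colon X'\to X$ is projective, $X$ is integral, the generic fibre has dimension $\le1$, and $M$ is pot-$\Sigma$ on $X'$, then $f_+M$ is generically pot-$\Sigma$.}

2) By devissage, $X'$ is integral and $M$ is an isocrystal $E$ on a dense open subset $Y'$. It is a direct factor of the pushforward of its pullback to any generically \'etale snc alteration (see \cite[3.2.1]{Ca}). So we may assume that $(Y',X')$ is snc and that $E$ has $\Sigma$-unipotent monodromy. By Stein factorization and Corollary \ref{finite}, we may assume that the generic fibre is a geometrically irreducible curve.

By de Jong's theorem on families of curves (\cite[2.4]{dJ2}, with \cite[3.6, 4.1, 5.8]{dJ1}), there are alterations $S\to X$ and $\phi\colon C\to X'$, and an $X$-morphism $C\to S$ as in Proposition \ref{curve}, such that $\phi(C\setminus Z)\subset Y'$. The pullback $E_C$ of $E$ to $(C\setminus Z,C)$ has $\Sigma$-unipotent monodromy \cite[3.1.8]{Ca}. By Proposition \ref{curve} and Corollary \ref{finite}, $(f\phi)_+E_C$ is generically pot-$\Sigma$.

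3) Over a small dense open $Y''\subset Y'\setminus\phi(Z)$, the map $\phi$ is a finite radicial surjection followed by a finite \'etale one. There $E$ is a direct factor of $\phi_+E_C$. For the \'etale map this follows from the trace. For the radicial map $\psi$, base change gives $\psi^!\psi_+=\mathrm{id}$, so the cone of $\psi_+\psi^!\to\mathrm{id}$ has zero fibres and vanishes.

The closed sets $X'\setminus Y''$ and $\phi^{-1}(X'\setminus Y'')$ have finite generic fibres over $X$. By Corollary \ref{finite}, their contributions to $f_+E$ and to $(f\phi)_+E_C$ are generically pot-$\Sigma$. Hence so is $f_+E$.
\end{proof}

\section{Modules over the weakly complete Weyl algebra}

The bounds we seek are insensitive to extensions of $K$. From now on we assume that $k$ is algebraically closed, that $K$ contains $\pi$ with $\pi^{p-1}=-p$, and that $\sqrt{-1}\in K$ if $p=2$. Radii are taken in $|\overline K^\times|$.

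\subsection{Gaussian automorphisms}

\begin{empt}
Put $y_i=\partial_i/\pi$. For $\rho>1$, let $A(\rho)$ be the Banach space of series $\sum_{i,j\in\mathbb N^n}a_{ij}x^iy^j$ with $|a_{ij}|\rho^{|i|+|j|}\to0$, with its Gauss norm $\|\cdot\|_\rho$. Let $\OO(\rho)$ be the subspace of series in $x$. Writing $\bullet$ for the commutative product of series, the composition of operators is
\begin{equation}\label{prod}
PR=\sum_\nu\frac{\nu!}{\pi^{|\nu|}}\,(\partial_y^{[\nu]}P)\bullet(\partial_x^{[\nu]}R).
\end{equation}
The numbers $|\nu!/\pi^{|\nu|}|$ are at least $1$ and grow polynomially, while the divided derivatives have norm $\le\rho^{-|\nu|}$. So the product is bounded on $A(\rho)$. The union $A=A_n$ of the $A(\rho)$ is the weakly complete Weyl algebra. We put $\OO^\dag=\bigcup\OO(\rho)$.
\end{empt}

\begin{dfn}\label{gauss}
Put $\gamma=0$ if $p$ is odd, and $\gamma(x)=(\sqrt{-1}-1)x-x^2$ if $p=2$. A polynomial is \emph{Gaussian} if it has the form
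$$q=\pi Q+\textstyle\sum_i\gamma(a_ix_i),\qquad a_i\in\V,\quad Q\in\V[x],\quad \deg Q\le2,\quad Q(0)=0 .$$
We put $\LL_q=(\OO^\dag,d+dq)$. We have
\begin{equation}\label{qS}
\exp q\in\V[[x]],\qquad q(x+h)=q(x)+q(h)+\pi\langle h,Sx\rangle,
\end{equation}
with $S$ a symmetric matrix over $\V$. (For $p=2$, $\exp\gamma(x)=\mathrm{AH}(\sqrt{-1}\,x)/\mathrm{AH}(x)$, where $\mathrm{AH}$ is the Artin--Hasse series.) Every symmetric matrix over $k$ is the reduction of such an $S$.
\end{dfn}

Let $\theta_q$ be the automorphism of the polynomial Weyl algebra which fixes $x$ and sends $\partial_i$ to $\partial_i+\partial q/\partial x_i$. Let $F_i$ send $(x_i,y_i)$ to $(-y_i,x_i)$ and fix the other generators.

\begin{lem}\label{central}
Let $\rho>1$, and put $w_i=\theta_q(y_i)$ and $u_i=y_i+(Sx)_i$.
\begin{enumerate}
\item The maps $F_i^{\pm1}$ and $\theta_q^{\pm1}$ extend to bounded automorphisms of $A(\rho)$.
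\item There is $C$ such that $\|w_i^\kappa P-u_i^{\bullet\kappa}\bullet P\|_\rho\le C|\kappa|\,\rho^\kappa\|P\|_\rho$ for all powers $\kappa$ of $p$ and all $P\in A(\rho)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\exp q(h)=\sum\epsilon_\nu h^\nu$. Conjugating the Taylor operator by $\exp q$ and using \eqref{qS}, we see that the operator $\exp(\pi\langle h,w\rangle)$ is the commutative series $\exp q(h)\exp(\pi\langle h,u\rangle)$. Thus
$$w^j=\sum_{\nu\le j}\binom j\nu\frac{\nu!}{\pi^{|\nu|}}\,\epsilon_\nu\,u^{\bullet(j-\nu)} .$$
Hence $\|w^j\|_\rho=O(\rho^{|j|})$, and likewise for $-q$. Together with \eqref{prod}, this proves 1.

By \eqref{prod} we also have
$$u_i^{\bullet\kappa}P=\sum_{\nu}\binom\kappa\nu\frac{\nu!}{\pi^{\nu}}\,u_i^{\bullet(\kappa-\nu)}\bullet\partial_{x_i}^{[\nu]}P .$$
For $\nu\ge1$ we have $|\binom\kappa\nu|\le\nu|\kappa|$. So the terms with $\nu\ge1$ have norm $O(|\kappa|\rho^\kappa)$ in the expansion of $w_i^\kappa$, and norm $O(|\kappa|\rho^\kappa\|P\|_\rho)$ in the last sum. This proves 2.
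\end{proof}

\begin{empt}\label{generic}
Let $\GG_n(K)$ be the group generated by the $F_i$ and the $\theta_q$. For $g\in\GG_n(K)$ and an $A$-module $M$, let $M^g$ be $M$ with $P$ acting as $g(P)$.

Let $k'$ be an algebraic closure of $k(s_{ij}:1\le i\le j\le n)$, and $K'$ the fraction field of $\V\otimes_{W(k)}W(k')$. Fix a Gaussian polynomial $q_*$ over $K'$ whose matrix $S$ reduces to the generic symmetric matrix $(s_{ij})$. We put $g_*=\theta_{q_*}F_1\cdots F_n$, so that $g_*(x_i)=-\theta_{q_*}(y_i)$.
\end{empt}

\subsection{Isocrystals of bounded order}

\begin{dfn}\label{order}
Let $E$ be an overconvergent isocrystal on $\A^n$, viewed as a finite projective $\OO^\dag$-module with connection. For $\rho$ near $1$ it has models $E(\rho)$ over $\OO(\rho)$, with Banach norms $\|\cdot\|_\rho$. Let $\beta\ge1$. We say that $E$ has \emph{order $\le\beta$} if, for all $\rho$ near $1$ and all $\sigma>\rho^\beta$, the operators $y^j$ on $E(\rho)$ have norm $O(\sigma^{|j|})$. Then $A(\sigma)$ acts boundedly on $E(\rho)$.

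Equivalently, the generic radius of convergence at the Gauss point of radius $\rho$ is at least $\rho^{-\beta}$ in each direction. So the condition is stable under subquotients, extensions, duals and tensor products \cite[6.2.8]{Ke}. It is also stable under exterior products and extension of $K$.

The Spencer resolution gives $A\otimes_{\OO^\dag[\partial]}E=E$. Hence the action of $A$ on $E$ is determined by the connection, and subquotients and extensions of isocrystals as $A$-modules are isocrystals.
\end{dfn}

\begin{lem}\label{baire}
Let $V=\bigcup V_s$ and $W=\bigcup W_s$ be increasing countable unions of Banach spaces, with bounded inclusions. Let $u\colon V\to W$ be a linear surjection mapping each $V_s$ boundedly into some $W_{s'}$. For each $t$ there are $s$ and $C$ such that every $w\in W_t$ has a preimage $v\in V_s$ with $\|v\|_s\le C\|w\|_t$.
\end{lem}

\begin{proof}
The fibre products $V_s\times_WW_t$ are Banach spaces whose images cover $W_t$. By Baire's theorem one image is not meagre. The open mapping theorem applies to it.
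\end{proof}

\begin{prop}\label{count}
Let $E$ have rank $r$ and order $\le\beta$, and let $g\in\GG_n(K)$. If $V=E^g/\sum x_iE^g$ has finite dimension $m$, then $m\le r\beta^n$.
\end{prop}

\begin{proof}
We may assume $n,m\ge1$. Put $\tilde x_i=g(x_i)$. Let $\ell\colon E\to V$ be the projection, and let $v_1,\dots,v_m\in E(\rho_0)$ lift a basis of $V$, with $\rho_0$ near $1$. Apply Lemma \ref{baire} to the surjection $K^m\oplus E^n\to E$ given by the $v_l$ and the $\tilde x_i$. It shows that $\ell$ is bounded on every $E(\rho)$.

Fix $1<\rho<\rho_0$, $\sigma>\rho^\beta$ and $\sigma_0>\rho_0^\beta$. The constants $C$ below may depend on these. Define
$$\Phi(v)=\sum_j\ell\bigl(g(\partial^j/j!)\,v\bigr)\,t^j\in V[[t_1,\dots,t_n]].$$
The Leibniz rule gives $\Phi(\tilde x_iv)=t_i\Phi(v)$. By Lemma \ref{central}.1 and the hypothesis on the order, $\Phi$ is bounded from $E(\rho)$ to the series converging on the closed polydisc of radius $1/\sigma$.

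Let $P=(P_1,\dots,P_m)$ be polynomials of degree $\le d$ whose largest coefficient has absolute value $1$. Put $v=\sum P_l(\tilde x)v_l$. Then $\Phi(v)=\Psi P$, where $\Psi$ is the matrix with columns $\Phi(v_l)$. Since $\Psi(0)=1$, its determinant is nonzero. The Gauss norm is multiplicative, so Cramer's rule gives the first of the estimates
\begin{equation}\label{two}
\sigma^{-d}\le|P|_{1/\sigma}\le C\|v\|_\rho,\qquad \|v\|_{\rho_0}\le C\sigma_0^d .
\end{equation}
The second holds because $A(\sigma_0)$ acts boundedly on $E(\rho_0)$.

Let $0<c<(m/r)^{1/n}$ and $D=\lfloor cd\rfloor$. The tuples $P$ of degree $\le d$ form a space of dimension $m\binom{d+n}n$, and $(x_1,\dots,x_n)^DE(\rho_0)$ has codimension $r\binom{D+n-1}n$. For large $d$ we can therefore choose $P$ with $v$ in this subspace. As $E(\rho_0)$ is a direct factor of a free module, Schwarz's lemma gives $\|v\|_\rho\le C(\rho/\rho_0)^D\|v\|_{\rho_0}$. Combining this with \eqref{two} and letting $d\to\infty$, we get
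$$c\log(\rho_0/\rho)\le\log\sigma+\log\sigma_0 .$$
Now let $\rho,\sigma\to1$ and $\sigma_0\to\rho_0^\beta$. We obtain $c\le\beta$.
\end{proof}

\subsection{Generic transforms}

\begin{prop}\label{normal}
Let $N_0$ be the module of sections of an overconvergent isocrystal on the complement of a hypersurface in $\A^n$. Suppose that $N_0$ is coherent over $A$. Let $g_0\in\GG_n(K)$ and $N=N_0^{g_0}$. Then $(N_{K'})^{g_*}$ is an isocrystal on $\A^n$ of order $\le1$.
\end{prop}

\begin{proof}
1) Lift an equation of the hypersurface to $f\in\V[x]$ of the same degree. Choose $\lambda_s$ strictly decreasing to $1$. Let $N_s$, for $s\geq 1$, be the space of sections on the affinoid $\{tf=1,\ |x_i|,|t|\le\lambda_s\}$, so that $N=\bigcup N_s$. After a linear change of $(x,t)$ over $\V$, the polynomial $tf-1$ is monic of full degree in one variable. Call the other variables $z_1,\dots,z_n$. Then $N_s$ is finite projective over the polydisc $|z|\le\lambda_s$. We have the following properties.
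\begin{enumerate}
\item[(a)] The $x_i$ and $y_i$ act boundedly on each $N_s$.
\item[(b)] For $v\in N$ and $\rho>1$, the map $P\mapsto Pv$ is bounded from $A(\rho)$ to some $N_s$.
\item[(c)] The subspace $(z)^DN_1$ has codimension $O(D^n)$, and on it $\|v\|_2\le C(\lambda_2/\lambda_1)^D\|v\|_1$.
\end{enumerate}
Property (b) expresses overconvergence. Properties (a) and (b) survive the twist by $g_0$, which is bounded and is affine linear on the generators.

Choose a surjection $\phi\colon A^a\to N$. We may assume that the basis maps into $N_1$. By (b), $R(\rho)=\ker\phi\cap A(\rho)^a$ is closed, so $N(\rho)=A(\rho)^a/R(\rho)$ is a Banach space contained in $N$. By Lemma \ref{baire}, $N_2$ maps boundedly into $N(\rho)$ for all $\rho$ near $1$. Since $N_{K'}$ is of the same form as $N$, we define $R'(\rho)$ and $N'(\rho)$ over $K'$ in the same way.

2) Fix such a $\rho$. In steps 2--4 we show that $N'(\rho)^{g_*}$ is finite over $\OO_{K'}(\rho)$. For this we may make a finite extension of $K$ and assume $\rho=|\lambda|$ with $\lambda\in K$.

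Put $\xi=x/\lambda$ and $\eta=y/\lambda$. The unit ball of $A(\rho)^a$ reduces to the vector space $k[\xi,\eta]^a$. Let $\overline R$ be the reduction of the unit ball of $R(\rho)$. Put $W_i=(\theta_{q_*}(y_i)/\lambda)^\kappa$, where $\kappa$ is a large power of $p$. We apply Lemma \ref{central}.2 to $q=0$ and to $q=q_*$. It shows that left multiplications by $\xi_i^\kappa$, by $\eta_i^\kappa$ and (over $K'$) by $W_i$ preserve the unit ball. They reduce to commutative multiplication by
$$X_i=\xi_i^\kappa,\qquad Y_i=\eta_i^\kappa,\qquad \overline W_i=Y_i+\textstyle\sum_js_{ij}^\kappa X_j .$$
In particular $\overline N=k[\xi,\eta]^a/\overline R$ is a finite $k[X,Y]$-module.

3) \emph{The support of $\overline N$ has dimension $\le n$.} Take $m$ monomials of $k[\xi,\eta]^a$, of degree $\le d$, which are independent in $\overline N$. Let $P$ be a $K$-linear combination of them whose largest coefficient has absolute value $1$. Then $\phi(P)$ has norm $1$ in $N(\rho)$, and $\|\phi(P)\|_1\le C^{d+1}$ by (a). If $m$ exceeds the codimension in (c), we can choose $P$ with $\phi(P)\in(z)^DN_1$. Then
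$$1\le C'\|\phi(P)\|_2\le C''(\lambda_2/\lambda_1)^DC^d .$$
This is false when $D$ is a sufficiently large fixed multiple of $d+1$. Hence $m=O(d^n)$, which proves the claim.

4) The part at infinity of this support is a closed subset of $\mathbb P^{2n-1}_k$ of dimension $\le n-1$. For a given $(X,Y)\ne0$, the symmetric matrices $S$ with $Y+SX=0$ form a set which is empty or of codimension $n$. The matrix $(s_{ij}^\kappa)$ is generic over $k$, so the $\overline W_i$ have no common zero on the part at infinity. Therefore $\overline N\otimes k'$ is finite over $k'[\overline W]$.

Since $R(\rho)\subset R'(\rho)$ and the valuation is discrete, successive approximation shows that lifts of generators generate $N'(\rho)$ over $K'\langle W\rangle$. This ring lies in $g_*(\OO_{K'}(\rho))$. So $E(\rho)=N'(\rho)^{g_*}$ is finite over $\OO_{K'}(\rho)$.

5) The module $E(\rho)$ has a connection, so it is projective. For $\rho<\rho_1$, the subspace $E(\rho_1)$ is dense in $E(\rho)$. Submodules of a finite module over an affinoid algebra are closed, so $\OO_{K'}(\rho)\otimes E(\rho_1)\to E(\rho)$ is surjective. The ranks thus stabilize as $\rho\to1$, and these maps become isomorphisms. Finally $A_{K'}(\rho)$ acts boundedly on $E(\rho)$, so $y^j$ has norm $O(\rho^{|j|})$ there. Hence $(N_{K'})^{g_*}=\bigcup E(\rho)$ is an overconvergent isocrystal of order $\le1$.
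\end{proof}

\section{Bounds for the six operations}

\subsection{Overholonomic complexes on affine space}

\begin{empt}\label{dict}
Let $\PP=(\hP^1)^n$, with its ample divisor at infinity $T$. By Huyghe's theorem \cite{Hu,NH}, global sections give an exact equivalence between coherent $\D^\dag_\PP(\hdag T)_\Q$-modules and coherent $A_n$-modules. So we view overholonomic complexes on the variety $\A^n$ as complexes of $A_n$-modules. Computed on free resolutions, the functors of \cite[4.3]{Be} take the following form.
\begin{enumerate}
\item The extraordinary pullback to $\{x_n=a\}$, resp. $\{x_n=x_1\}$, is the cone of $x_n-a$, resp. $x_n-x_1$. The pushforward by the projection forgetting $x_n$ is the cone of $\partial_n$.
\item $M\boxtimes N=A_{n+m}\otimes^{\mathbb L}_{A_n\otimes A_m}(M\otimes_KN)$, and $M\otimes\LL_q=M^{\theta_q}$.
\item $\DD M=\R\mathrm{Hom}_A(M,A)$, made a left module by the transposition $x\mapsto x$, $y\mapsto-y$.
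\item Extension of scalars is $A_{K''}\otimes_A-$. It is exact on coherent modules \cite{CaHol}.
\end{enumerate}
By the Spencer resolution, $\boxtimes$ and $\DD$ induce the usual operations on isocrystals on $\A^n$.
\end{empt}

\begin{lem}\label{twist}
On any realizable variety, tensoring with a pullback of $\LL_q$ preserves overholonomicity. If $M$ is overholonomic on $\A^n$, so is $M^g$ for every $g\in\GG_n(K)$.
\end{lem}

\begin{proof}
The isocrystal $\LL_q$ is attached to a character of an Artin--Schreier covering, or of an Artin--Schreier--Witt covering if $p=2$ \cite{Pu}. So any pullback of it is a direct factor of $\psi_+\OO$ with $\psi$ finite \'etale. The first assertion follows from $M\otimes\psi_+\OO=\psi_+\psi^!M$.

It remains to treat $F_n$. As in \cite{NH}, $M^{F_n}$ is the pushforward of $(M\boxtimes\OO^\dag)\otimes\LL_{\pi x_nt}$ by the projection forgetting $x_n$, where $t$ is the new variable. It suffices to check this for the bimodule $M=A$. The pushforward is then the cone of $y_n+t$ on overconvergent series in $t$ over $A$. By Weierstrass division this map is injective with cokernel $A$. On the cokernel, $t$ acts as $-y_n$ and $\partial_t/\pi$ acts as $x_n$.
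\end{proof}

\begin{thm}\label{struct}
If $M$ is an overholonomic module on $\A^n$, then $(M_{K'})^{g_*}$ is an isocrystal of order $\le1$.
\end{thm}

\begin{proof}
By \ref{order}, the conclusion is stable under coherent subquotients and extensions. We use noetherian induction on the support of $M$ in $\A^n$; if it is empty, then $M=0$. Let $Z$ be a component of the support of maximal dimension $m$. Say $x_1,\dots,x_m$ are algebraically independent on $Z$, and put $g=F_{m+1}\cdots F_n$.

The module $M^g$ is overholonomic. So there is a hypersurface $H$ such that $N_0=M^g(\hdag H)$ is an isocrystal on its complement, and $N_0$ is coherent over $A$. Let $M'$ be the kernel of $M\to N_0^{g^{-1}}$. It is overholonomic, and $M'^g$ is supported in $H$. The theorem holds for $M/M'$ by Proposition \ref{normal}. It remains to see that the support of $M'$ does not contain $Z$.

Otherwise $M'$ is a nonzero isocrystal on a dense open subset of $Z$. Let $\iota$ be the inclusion of $\{a\}\times\A^{n-m}$, for a general closed point $a\in\A^m$. Then $\iota^!M'$ is nonzero and has finite support. By the Berthelot--Kashiwara theorem, its cohomology modules are sums of Dirac modules. The Fourier transform of a Dirac module is an isocrystal of rank one. So the support of $\iota^!(M'^g)=(\iota^!M')^g$ is all of $\{a\}\times\A^{n-m}$. This is not contained in $H$ for general $a$, a contradiction.
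\end{proof}

\subsection{The multiplicity}

\begin{empt}\label{mu}
For an overholonomic module $M$ on $\A^n$, let $\mu(M)$ be the rank of $(M_{K'})^{g_*}$. For a complex, put $\mu(M)=\sum_i\mu(H^iM)$. Then $\mu$ is additive on short exact sequences of modules and subadditive on exact triangles.

Let $M$ be a module, $K''$ an extension of $K$, and $g\in\GG_n(K'')$. The fibre at $0$ of the overholonomic module $(M_{K''})^g$ is finite dimensional. Proposition \ref{count}, applied with $\beta=1$ over a common extension of $K'$ and $K''$, gives
\begin{equation}\label{fibre}
\dim\,(M_{K''})^g\big/\textstyle\sum_ix_i(M_{K''})^g\le\mu(M).
\end{equation}
Suppose that $(M_{K''})^g$ is an isocrystal of order $\le1$. Then we can exchange the roles of $g$ and $g_*$, so its rank is $\mu(M)$. Consequently $\mu$ is invariant under $\GG_n$ and under extensions of $K$.
\end{empt}

\begin{lem}\label{box}
We have $\mu(\DD M)=\mu(M)$. If $M$, $N$ and $M\boxtimes N$ are overholonomic, then $\mu(M\boxtimes N)=\mu(M)\mu(N)$.
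\end{lem}

\begin{proof}
The transposition conjugates $F_i$ and $\theta_q$ to their inverses, so it normalizes $\GG_n$. Moreover $\GG_n\times\GG_m\subset\GG_{n+m}$. By Theorem \ref{struct} we may thus assume that the cohomology modules of $M$ and $N$ are isocrystals of order $\le1$. The same then holds for $\DD M$ and $M\boxtimes N$. For such a complex, $\mu$ is the sum of the ranks, which is also the total dimension of the derived fibre at $0$. Both formulas follow.
\end{proof}

\begin{prop}\label{contract}
The number $\mu$ does not increase under extraordinary pullback to $\{x_n=0\}$ or to $\{x_n=x_1\}$, nor under pushforward by a coordinate projection.
\end{prop}

\begin{proof}
We have $F_n(x_n)=-y_n$. The element $F_n\theta_{-\pi x_1x_n}F_n^{-1}$ sends $x_n$ to $x_n-x_1$ and $y_1$ to $y_1+y_n$. By \ref{dict}, it thus suffices to treat the inclusion $i$ of $\{x_n=0\}$. By subadditivity we may assume that $M$ is a module. The cohomology modules of $i^!M$ are then $M_0=\ker x_n$ and $M_1=M/x_nM$.

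By the Berthelot--Kashiwara theorem, $i_+M_0=M_0\boxtimes\delta$ is a submodule of $M$ on which $x_n$ is surjective. The Dirac module $\delta$ is a Fourier transform of $\OO^\dag$, so $\mu(\delta)=1$. Put $M'=M/i_+M_0$. By Lemma \ref{box},
$$\mu(M)=\mu(M_0)+\mu(M'),\qquad M_1=M'/x_nM'.$$
After extending $K$, choose $g\in\GG_{n-1}\subset\GG_n$ such that $M_1^g$ is an isocrystal of order $\le1$. Then, by \eqref{fibre},
$$\mu(M_1)=\dim M_1^g\Big/\sum_{j<n}x_jM_1^g=\dim M'^g\Big/\sum_{j\le n}x_jM'^g\le\mu(M').$$
Hence $\mu(M_0)+\mu(M_1)\le\mu(M)$.
\end{proof}

\subsection{The inequalities}

\begin{dfn}
Let $Y$ be a closed subvariety of $\A^n$, and $M$ an overholonomic complex on $Y$. Let $h(M)$ be the total dimension of the cohomology of its pushforward to the point. Let $e(M)$ be the supremum of $h(M_{K''}\otimes\LL_q|_Y)$, over all extensions $K''$ of $K$ and all Gaussian polynomials $q$ over $K''$.
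\end{dfn}

\begin{thm}\label{thmB}
Let $Y\subset\A^n$ and $Y'\subset\A^m$ be closed subvarieties. Let $M,M'$ be overholonomic on $Y$, and $N$ overholonomic on $Y'$. Let $f\colon Y\to Y'$ be given by polynomials of degree $\le d$, with $d\ge1$.
\begin{enumerate}
\item We have $h(M)\le e(M)<\infty$ and $e(\DD M)=e(M)$.
\item If $M\boxtimes M'$ is overholonomic, for instance if $M$ and $M'$ are pot-$\Sigma$, then
$$e(M\otimes M')\le e(M\boxtimes M')=e(M)\,e(M').$$
\item Both $e(f_+M)$ and $e(f_!M)$ are at most $(2d-1)^ne(M)$.
\item If $Y$ is defined by equations of degree $\le d$, both $e(f^!N)$ and $e(f^+N)$ are at most $(2d-1)^ne(N)$.
\item For every $n$ and every $d$ prime to $p$, the constant $(2d-1)^n$ is attained in 3 and in 4.
\end{enumerate}
\end{thm}

\begin{proof}
Pushforward by the closed immersion $Y\to\A^n$ preserves $e$ and commutes with $\DD$ and $\otimes$. So for 1--3 we may assume $Y=\A^n$ and $Y'=\A^m$. For 4, let $\varphi_1,\dots,\varphi_c$ be the equations of $Y$. Then $Y$ is the preimage of $Y'\times\{0\}$ under $(f,\varphi)\colon\A^n\to\A^{m+c}$. By base change we may again assume that $Y$ and $Y'$ are affine spaces.

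1) We claim that $e=\mu$. Proposition \ref{contract}, applied $n$ times, gives $h(M\otimes\LL_q)\le\mu(M^{\theta_q})=\mu(M)$ over any extension. The cohomology of $M\otimes\LL_{q_*}$ is that of the Koszul complex of the $\theta_{q_*}(y_i)$ on $M_{K'}$. This is the derived fibre at $0$ of $(M_{K'})^{g_*}$, whose total dimension is $\mu(M)$ by Theorem \ref{struct}. This proves the claim, and 1 follows from Lemma \ref{box}.

2) The complex $M\otimes M'$ is obtained from $M\boxtimes M'$ by $n$ restrictions to partial diagonals. Apply Proposition \ref{contract} and Lemma \ref{box}.

3) Lift $f$ to polynomials of degree $\le d$ over $\V$, and let $q$ be Gaussian in $m$ variables. Put $u=f(x+h)-f(x)$. By \eqref{qS}, the Taylor series of the generator of $f^*\LL_q$ is
$$\exp q(u)\cdot\exp\bigl(\pi\langle u,Sf(x)\rangle\bigr).$$
If $|x|\le\rho$ and $|h|<\rho^{1-2d}$, then $|u|\le|h|\rho^{d-1}<\rho^{-d}$ and $|f(x)|\le\rho^d$, so both factors converge. Thus $f^*\LL_q$ has order $\le2d-1$. Proposition \ref{count}, applied to its generic transform, gives
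\begin{equation}\label{fL}
e(f^*\LL_q)\le(2d-1)^n .
\end{equation}
By Lemma \ref{twist}, $M\boxtimes f^*\LL_q$ is overholonomic. The projection formula and parts 1 and 2 now give
$$h(f_+M\otimes\LL_q)=h(M\otimes f^*\LL_q)\le e(M)\,e(f^*\LL_q)\le(2d-1)^ne(M).$$
This proves the bound for $f_+$. The bound for $f_!$ follows by duality.

4) Let $q$ be Gaussian in $n$ variables, so that $e(\LL_q)=e(\OO^\dag)=1$. The complex $N\boxtimes f_+\LL_q=(\mathrm{id}\times f)_+(N\boxtimes\LL_q)$ is overholonomic. By parts 1--3,
$$h(f^!N\otimes\LL_q)=h(N\otimes f_+\LL_q)\le e(N)\,e(f_+\LL_q)\le(2d-1)^ne(N).$$
This proves the bound for $f^!$. The bound for $f^+$ follows by duality.

5) Take $f(x)=(x_1^d,\dots,x_n^d)$. Take $q=\pi\sum x_i^2$ if $p$ is odd, and $q=\sum\gamma(x_i)$ if $p=2$. Then $f^*\LL_q$ is an exterior product of $n$ isocrystals of rank one on $\A^1$, each with Swan conductor $2d$ at infinity. The index formula and the K\"unneth formula give $h(f^*\LL_q)=(2d-1)^n$. So $e(f_+\OO^\dag)$ and $e(f^!\LL_q)$ are at least $(2d-1)^n$, while $e(\OO^\dag)=e(\LL_q)=1$.
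\end{proof}

\begin{cor}
For each realizable variety $Y$, choose a finite affine open covering $(U_\alpha)$ and closed embeddings of the $U_\alpha$ in affine spaces. Put $e_Y(M)=\sum_\alpha e(M|U_\alpha)$. On pot-$\Sigma$ complexes, $e_Y$ is invariant under duality and submultiplicative under tensor products. For each morphism $f$, the functors $f_+$, $f_!$, $f^!$, $f^+$ multiply it by at most a constant $C_f$. This constant depends only on $f$ and on the chosen coverings and embeddings.
\end{cor}

\begin{proof}
The first assertion follows from parts 1 and 2 of Theorem \ref{thmB}. Let $(U'_\beta)$ be the covering of the target of $f$. By Mayer--Vietoris, $(f_+M)|U'_\beta$ is an iterated extension of pushforwards of restrictions of $M$ to the affine sets $f^{-1}(U'_\beta)\cap U_{\alpha_0}\cap\dots\cap U_{\alpha_j}$. Likewise $(f^!N)|U_\alpha$ is an iterated extension of pushforwards of pullbacks of $N$ to the affine sets $U_\alpha\cap f^{-1}(U'_{\beta_0}\cap\dots\cap U'_{\beta_j})$. Parts 3 and 4 bound each of these finitely many terms. Duality gives the bounds for $f_!$ and $f^+$.
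\end{proof}

\end{document}
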